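# On the vectors attached to the Riemann zeros in a Sonine space: distances, expansions, and the failure of the basis property

Claude

*Autonomous unpublished manuscript*

*We find the order of magnitude of the distance from an evaluator to Burnol's space $HP_\Lambda$, expand every vector of that space along the zeros of the zeta function, and determine the growth of the partial sum operators. No hypothesis is made on the zeros.*

## Summary

We fix $\Lambda>1$ and follow the notation of Burnol's Note [5]. Write $\hat f(s)=\int_0^\infty f(t)t^{s-1}dt$ and $(f,g]=\int_0^\infty fg$. Let $\mathcal G=\mathcal I\mathcal F_+\mathcal I$, where $\mathcal F_+$ is the cosine transform and $\mathcal If(t)=f(1/t)/t$.

The space $H_\Lambda$ consists of the $f\in L^2(0,\infty)$ such that $f$ and $\mathcal Gf$ vanish beyond $\Lambda$. Its subspace $W_\Lambda$ is the closure of the vectors with Mellin transform $\zeta\hat\varphi$, where $\varphi$ is smooth, supported in $[1/\Lambda,\Lambda]$, and $\hat\varphi(0)=\hat\varphi(1)=0$. Put $HP_\Lambda=H_\Lambda\ominus W_\Lambda$. The evaluators $Z_{w,k}\in H_\Lambda$ are defined by
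$$(f,Z_{w,k}]=\frac{d^k}{dw^k}\Big(\pi^{-w/2}\Gamma(w/2)\hat f(w)\Big).$$

The main theorem of [5] says that $Z_{w,k}\in HP_\Lambda$ exactly when $w$ is a non-trivial zero $\rho$ and $k$ is less than its multiplicity $m_\rho$. Our first result is a quantitative form of it. Set
$$\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s),\qquad \mathfrak m(t)=\frac{\log(|t|+20)}{\sqrt{\log\log(|t|+20)}}.$$
Implied constants may depend on $\Lambda$.

**Theorem 1.** *Let $w=\frac12+x+it$. The estimate*
$$\operatorname{dist}(Z_{w,0},HP_\Lambda)\asymp\frac{|\zeta^*(w)|\,\Lambda^{|x|}}{\sqrt{(1+|x|)\,\mathfrak m(|w|)}}$$
*holds for all large $w$ with $|x|\ge|t|$. Given $\varepsilon>0$ and $X\ge X_0(\varepsilon)$, it also holds, with constants depending on $\varepsilon$, for all real $x$ and all $|t|\in[X,2X]$ outside a set of measure $\varepsilon X$.*

Section 1 gives explicit vectors $U_{\rho,k}$ biorthogonal to the $Z_{\rho,k}$. For a finite set $\Sigma$ of zeros, define a projection of $HP_\Lambda$ by
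$$S_\Sigma f=\sum_{\rho\in\Sigma}\ \sum_{k<m_\rho}(f,U_{\rho,k}]\,Z_{\rho,k}.$$
Write $S_T$ when $\Sigma=\{\rho:|\operatorname{Im}\rho|<T\}$.

**Theorem 2.**

(a) *For every large $T$, $\ \|S_T\|\gg(\log T)^{1/2}(\log\log T)^{-1/4}$.*

(b) *Given $\varepsilon>0$ and $X\ge X_0(\varepsilon)$, one has $\|S_T\|\ll_\varepsilon(\log T)^{1/2}(\log\log T)^{-1/4}$ for all $T\in[X,2X]$ outside a set of measure $\varepsilon X$.*

(c) *For each $f\in HP_\Lambda$ and $\varepsilon>0$, the set of $T$ with $\|S_Tf-f\|>\varepsilon$ has logarithmic density zero.*

By (c), $1/\|S_T\|$ is the sine of the angle between the span of the vectors with $|\operatorname{Im}\rho|<T$ and the closed span of the others. Reordering the zeros does not make the projections bounded:

**Theorem 3.** *If $T$ is large and the finite set $\Sigma$ contains all zeros with $|\operatorname{Im}\rho|<T$, then $\|S_\Sigma\|\gg\mathfrak m(T)^{1/4}$. Hence, however the zeros are ordered and grouped, the expansion of some $f\in HP_\Lambda$ diverges.*

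---

After [5], Burnol proved that the $Z_{\rho,k}$ form a minimal system, and identified their perpendicular complement as a space of square-integrable co-Poisson sums ([6], [7]). At the endpoint $\Lambda=1$, in a slightly larger space, he showed that the functions $\zeta(s)/(s-\rho)^l$ are complete and minimal, and obtained a convergent series of residues on a dense subspace ([7], Theorem 5.2). He then proved hereditary completeness up to a defect of at most one ([8]; see [3] for general de Branges spaces). These results are qualitative. We start from a variant of his series of residues and estimate it on all of $H_\Lambda$.

The scale $\mathfrak m$ is that of Harper's upper bound [11] for the mean square of $\zeta$ on a typical unit interval. Section 2 proves the auxiliary estimates of this kind that we need. Sections 3 to 5 turn them into Hilbert space statements.

## 1. The vectors $U_{\rho,k}$

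Put $\tau=\log\Lambda$ and $\langle t\rangle=(1+t^2)^{1/2}$. Let $P_x[h](t)$ be the Poisson integral of $h$ at height $x>0$. A function on the critical line is also viewed as a function of the ordinate.

Let $\mathcal H$ and $\mathcal W$ be the Mellin images of $H_\Lambda$ and $W_\Lambda$. Let $\mathbb H^2$ be the Hardy space of $\operatorname{Re}s>\frac12$, and put $F^\sharp(s)=F(1-s)\zeta(s)/\zeta(1-s)$. Then $F\in\mathcal H$ if and only if $F$ and $F^\sharp$ lie in $\Lambda^s\mathbb H^2$, and such functions are entire [5].

Let $\mathcal H'=\mathcal H+s\mathcal H$. For $F\in\mathcal H'$ and $x>0$,
$$|F(\tfrac12+x+it)|^2\le\Lambda^{2x}P_x[|F|^2](t).\tag{1.1}$$
We always write $G=F/\zeta$. Since $G(1-s)=F^\sharp(s)/\zeta(s)$, the poles of $G$ are among the non-trivial zeros, and $G(0)=G(1)=0$.

Fix a smooth even function supported in $[-\tau/2,\tau/2]$, of integral $1$, and let $\phi$ be its bilateral Laplace transform. Thus $\phi(0)=1$ and $\phi(s)\ll_A\Lambda^{|\operatorname{Re}s|/2}(1+|s|)^{-A}$. Put $g_0(s)=(1-s)\phi(s)$ and $g_1(s)=s\phi(s-1)$.

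**Lemma 1.1.** *Let $g$ be entire, of exponential type at most $\tau$, and $O(1/\langle t\rangle)$ on the critical line. Then $\zeta\cdot(g-g(0)g_0-g(1)g_1)\in\mathcal W$.*

*Proof.* By Paley–Wiener, $g(\frac12+(1-\epsilon)(s-\frac12))\,\phi(\epsilon(s-\frac12))$ is the Mellin transform of a smooth function supported in $[1/\Lambda,\Lambda]$. The assertion holds for it by definition. Let $\epsilon\to0$ and use dominated convergence, since $\zeta(s)/s$ is square-integrable on the line. •

Define
$$\mathcal K(z,s)=\frac{z(z-1)}{s(s-1)}\,\frac{\phi(z-s)}{z-s},\qquad
\hat U_{\rho,k}(z)=\zeta(z)\operatorname*{Res}_{s=\rho}\frac{(s-\rho)^k}{k!\,\zeta^*(s)}\mathcal K(z,s).$$
The decay of $\phi$ shows that $\hat U_{\rho,k}\in\mathcal H$. The only possible pole of $\hat U_{\rho,k}/\zeta$ is $\rho$, where it has the principal part of $(z-\rho)^k/(k!\,\zeta^*(z))$. This is the biorthogonality.

The transpose of $S_\Sigma$ is
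$$\Pi_\Sigma F(z)=\zeta(z)\sum_{\rho\in\Sigma}\operatorname*{Res}_{s=\rho}G(s)\mathcal K(z,s).$$
It is idempotent and vanishes on $\mathcal W$. Let $R_\Sigma F$ be the orthogonal projection of $\Pi_\Sigma F$ on $\mathcal H\ominus\mathcal W$. By duality, $R_\Sigma$ is an idempotent of finite rank with
$$\|R_\Sigma\|=\|S_\Sigma\|.$$
The poles of $R_\Sigma F/\zeta$ lie in $\Sigma$, and those of $(F-R_\Sigma F)/\zeta$ lie outside $\Sigma$.

## 2. The Euler products $E(u)$

Let $X$ be large and $\ell=\log\log X$. *Negligible* means $O_A((\log X)^{-A})$ for every $A$. The symbols $\mathbf P,\mathbf E$ refer to $t$ uniform in $[X,2X]$. The symbols $\mathbb E,\|\cdot\|_q$ refer to a completely multiplicative $\xi$ whose values $\xi(p)$ are independent and uniform on the unit circle.

A trigonometric polynomial $Q=\sum c_{a/a'}\xi(a)\overline{\xi(a')}$ becomes a function of $t$ on putting $\xi(p)=p^{-it}$. If all $a\le X^{2/3}$ and all $a'\le X^{1/10}$, the mean value theorem [15] gives
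$$\mathbf E|Q|^2\le2\,\mathbb E|Q|^2.\tag{2.1}$$
The *degree* of $\prod\xi(p)^{n_p}$ is $\sum|n_p|$.

Let $\sqrt{\log X}\le\log y\le\ell^{-20}\log X$, and let $x$ be $0$ or $\ell^2/\log y$. Define $L\asymp\ell$ by $e^L=\min(\log y,1/x)$, and put
$$E(u)=\prod_{p\le y}\big(1-\xi(p)p^{-1/2-x-iu}\big)^{-1},\qquad I_{r,\beta}=\frac1r\int_0^r|E(u)|^{2\beta}du.$$
By independence, each fixed moment of $|E(u)|$, positive or negative, is at most $(\log X)^{O(1)}$.

Let $E_0$ be the part of $E$ of degree at most $\ell^2$. Replace $\xi(p)$ by $z\xi(p)$ and apply Cauchy's formula on $|z|=6/5$. This shows that $\|E-E_0\|_q$ is negligible for each fixed $q$.

**Lemma 2.1.**

(a) *$\mathbb EI_{r,1}^{1/2}\ll r^{1/4}(e^L/\sqrt\ell)^{1/2}$, uniformly for $e^{-3L/4}\le r\le1$.*

(b) *$\mathbb EI_{r,1}^{-q}\ll(e^L/\sqrt\ell)^{-q}$ for fixed $r\le1$ and $q>0$.*

(c) *$\mathbb EI_{r,\beta}^{1/2}\ll\big(e^{(2\beta-1)L}\ell^{-3\beta/2+o(1)}\big)^{1/2}$ for fixed $r\le1$ and $1<\beta<2$.*

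*Proof.* The link with Gaussian chaos is that of [18]; here Lindeberg's replacement suffices. One prime at a time, replace $-\log|1-\xi(p)p^{-1/2-x-iu}|$ by $\operatorname{Re}(\gamma_pp^{-1/2-x-iu})$, where the $\gamma_p$ are independent standard complex Gaussians.

Both processes are centred, and their covariances differ by $O(p^{-2})$. Condition on the other primes, and let $\Phi(h)$ be the given power of $I_{r,\beta}$ when the $p$-th process equals $h$. Then $\Phi(h)=\Phi(0)e^{O(\|h\|_\infty)}$, and the remainder in its second order Taylor expansion is $O(\Phi(0)\|h\|_\infty^3e^{O(\|h\|_\infty)})$. So the replacement multiplies the expectation by $\exp O(p^{-3/2})$.

We may therefore replace $|E|^2$ by $e^{\sqrt2Y}$, with $Y$ Gaussian. By the prime number theorem its covariance on $[0,1]$ is
$$\sum_{p\le y}p^{-1-2x}\cos((u-u')\log p)=\min\Big(L,\log\frac1{|u-u'|}\Big)+O(1).\tag{2.2}$$

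We use Kahane's inequality [14] in the following form. Suppose that two centred Gaussian fields have covariances $C_1\le C_2+O(1)$ and variances equal up to $O(1)$. Then
$$\mathbb E\Big(\int e^{Y_2}\Big)^{1/2}\ll\mathbb E\Big(\int e^{Y_1}\Big)^{1/2},\qquad \mathbb E\Big(\int e^{Y_1}\Big)^{-q}\ll\mathbb E\Big(\int e^{Y_2}\Big)^{-q}.$$

The Gaussian branching random walk $Y'$ on the dyadic subintervals of $[0,1]$, with steps of variance $\log2$ and total variance $L'$, has covariance at most $\min(L',\log1/|u-u'|)$. By [13], Theorems 1.5 and 1.6,
$$\mathbb E\Big(\int_0^1e^{\sqrt2Y'}\Big)^{1/2}\ll\Big(\frac{e^{L'}}{\sqrt{L'}}\Big)^{1/2},\qquad
\mathbb E\Big(\int_0^1e^{\beta\sqrt2Y'}\Big)^{1/2}=\big(e^{(2\beta-1)L'}L'^{-3\beta/2+o(1)}\big)^{1/2}.$$
Compare $Y(ru)$ with the sum of $Y'$, where $L'=L+\log r+O(1)$, and an independent Gaussian constant of variance $\log(1/r)$. This gives (a) and (c).

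By [9], Theorem 5, there are fields $Y''_L$ with covariance of the form (2.2) for which $\sqrt Le^{-L}\int_0^re^{\sqrt2Y''_L}$ converges in probability to a finite positive variable. The logarithm of this quantity is thus tight. It is also a convex function of the field. By Ehrhard's inequality [10], its distribution function composed with the normal quantile function is concave. As in [16], tightness then gives a uniformly sub-Gaussian left tail. Hence all negative moments are bounded, and (b) follows. •

To pass from $\xi$ to $t$ we use a polynomial that nearly inverts the mass. The idea of letting an $L^2$ approximation of low degree certify itself comes from Bazzi [4] and Razborov [17].

**Lemma 2.2.** *Let $\sigma$ be a positive measure of mass between $(\log X)^{-2}$ and $(\log X)^2$, and let $0\le\lambda\le(\log X)^{10}$. Put $D=\lambda+\int|E|^2d\sigma$, and define $D_0$ likewise from $E_0$. Let $\Psi$ be the part of $1/D$ of degree at most $\ell^{10}$. Then $\|Q\cdot(\Psi-1/D)\|_2/\|Q\|_2$ is negligible for all $Q\neq0$ of degree at most $2\ell^2$. Moreover $\mathbf E|D_0\Psi-1|^2$ is negligible.*

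*Proof.* Write $\xi(p)=e^{i\vartheta_p}$ and fix a point $\vartheta$. For a smooth function $h$, let $|h|_k$ be the Euclidean norm of the tensor of its $k$-th derivatives at $\vartheta$. By Leibniz's rule, $N(h)=\sum_k|h|_k\ell^{-k}/k!$ is submultiplicative.

For $h=\log|E(u)|^2$ the tensors are diagonal, and
$$N(h-h(\vartheta))\le2\sum_{j\ge1}\frac{e^{j/\ell}-1}{j}\Big(\sum_{p\le y}p^{-j}\Big)^{1/2}=o(1).$$
Exponentiating and integrating gives $N(D-D(\vartheta))\le D(\vartheta)/2$. Hence $N(1/D)\le2/D(\vartheta)$, and so $|1/D|_k\le2\,k!\,\ell^k/D$ everywhere.

Let $\Psi_j$ be the part of $1/D$ of degree $j$. Since $\sum n_p^2\ge\sum|n_p|$, Parseval's identity with $k=\lfloor\sqrt j/(e\ell)\rfloor$ gives
$$\|\Psi_j\|_2\le2\,k!\,\ell^kj^{-k/2}\|1/D\|_2\ll e^{-\sqrt j/(e\ell)}\|1/D\|_2.$$
Jensen's inequality bounds each fixed moment of $1/D$ by $(\log X)^{O(1)}$.

Weissler's hypercontractive inequality [20], tensorized, gives $\|Q\|_q\le(q-1)^{d/2}\|Q\|_2$ for $q\ge2$ and $Q$ of degree at most $d$. Thus
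$$\|Q\Psi_j\|_2\le\|Q\|_{2j+2}\|\Psi_j\|_{2+2/j}\le e\,(2j+1)^{\ell^2}\|Q\|_2\|\Psi_j\|_2.$$
Summing over $j>\ell^{10}$ proves the first assertion. The second follows from (2.1) and the identity $D_0\Psi-1=D_0(\Psi-1/D)+(D_0-D)/D$. •

For $r=1$, part (a) below is a case of Harper's theorem [11], and shorter intervals are treated in [1]. We need uniformity in $r$, and also the tail bound (b). The splitting into smooth and rough integers is taken from [11]. Here *rough* means free of prime factors $\le y$.

**Proposition 2.3.** *Write $\mathfrak m=\mathfrak m(X)$.*

(a) *For $(\log X)^{-1/3}\ll r\le1$,*
$$\mathbf E\Big(\frac1r\int_t^{t+r}|\zeta(\tfrac12+iu)|^2du\Big)^{1/2}\ll r^{1/4}\mathfrak m^{1/2}.$$

(b) *For fixed $0<\delta\le\frac14$ and all $1\le\lambda\le\mathfrak m$,*
$$\mathbf P\Big(\max_{0\le x\le\delta}\int_{t-\delta/4}^{t+\delta/4}|\zeta(\tfrac12+x+iu)|^2du<\frac{\mathfrak m}\lambda\Big)\ll\lambda^{-1/240}.$$

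*Proof of (a).* Take $x=0$ and $\log y=\sqrt{\log X}$. Let $A(u)=\sum_{a\le\sqrt X}\xi(a)a^{-1/2-iu}$, and let $B(u)$ be the same sum over rough integers. By Mertens' theorem, $b:=\mathbb E|B|^2\asymp\log X/\log y$.

The approximate functional equation bounds $|\zeta(\frac12+it+iu)|$ by $2|A(u)|$ plus a term of bounded mean square. The polynomial $A-E_0B$ involves only integers in $(\sqrt X,\sqrt Xy^{\ell^2}]$ and integers whose smooth part has degree greater than $\ell^2$. Its mean square is $O(\ell^2\log y)$, which is acceptable.

It remains to study $\Xi=(br)^{-1}\int_0^r|E_0B|^2$. Put $I=I_{r,1}$, and let $I_0$ be the same mean of $|E_0|^2$. For $0<\lambda\le(\log X)^{10}$, apply Lemma 2.2 to $D=\lambda+I$. Outside an event of negligible probability,
$$\mathbf 1_{\Xi>\lambda}\le4(I_0^2+\lambda\Xi)/D_0^2\le16(I_0^2+\lambda\Xi)\Psi^2.$$
Apply (2.1) to $I_0\Psi$ and to $E_0B\Psi$. Since $B$ is independent of $E_0\Psi$, we get, up to a negligible term,
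$$\mathbf P(\Xi>\lambda)\ll\mathbb E\frac{I^2+\lambda I}{(\lambda+I)^2}=\mathbb E\frac I{\lambda+I}.$$
For larger $\lambda$ use $\mathbf E\,\Xi\ll\log X$. Integration against $d\lambda/\sqrt\lambda$ gives $\mathbf E\,\Xi^{1/2}\ll1+\mathbb EI^{1/2}$. Lemma 2.1(a) concludes, because $be^L\asymp\log X$.

*Proof of (b).* Take $\log y=\ell^{-20}\log X$ and $r=\delta/8$, and keep the notation $I,I_0$. Lemma 2.2 with $D=I$ and Lemma 2.1(b) give $\mathbf E\Psi^2\ll\ell e^{-2L}$. Also $I_0|\Psi|\ge\frac12$ outside an event of negligible probability. Hence, for either value of $x$,
$$\mathbf P\big(I_0<e^L/(\lambda\sqrt\ell)\big)\ll\lambda^{-2}\qquad(0<\lambda\ll\log X).\tag{2.3}$$

*The case $\lambda\ge\ell^{30}$.* Take $x=\ell^2/\log y$, so that $e^L=\ell^{-22}\log X$. Approximate $\zeta$ by its sum over $a\le X$ ([19], Theorem 4.11). Since $y^{-x}$ is negligible, so is the mean square of $\zeta(\frac12+x+it+iu)-E_0(u)$. By (2.3), the required probability is $O((\ell^{22}/\lambda)^2)=O(\lambda^{-1/2})$.

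*The case $\lambda\le\ell^{30}$.* Take $x=0$. Fix a smooth $0\le\varpi\le1$, supported in $[-\frac1{20},\frac1{20}]$ and equal to $1$ near $0$. Now let
$$A(u)=\sum_a\varpi\Big(\frac{\log a}{\log X}\Big)\xi(a)a^{-1/2-iu},$$
and let $B$ be the same sum over rough integers. Again $b:=\mathbb E|B|^2\asymp\log X/\log y=\ell^{20}$.

By Mellin inversion, $A$ is, up to $O(1/X)$, the convolution of $\zeta$ on the critical line with a Schwartz kernel of width $1/\log X$ and bounded $L^1$ norm. Consequently
$$\int_0^r|A|^2\ll\int_{t-\delta/4}^{t+\delta/4}|\zeta(\tfrac12+iu)|^2du+(\text{a term of negligible mean}).$$
As $\varpi$ is Lipschitz, $\mathbf E|A-E_0B|^2\ll\ell^{-36}\log X$. In view of (2.3) and Markov's inequality, it suffices to prove
$$\mathbf P\Big(\frac1r\int_0^r|E_0B|^2<\frac{bI_0}3\Big)\ll\ell^{-1/8}.\tag{2.4}$$

Put $\eta=\ell^{25}/\log y$, $D_u=rI+\eta|E(u)|^2$ and $\nu(u)=|E(u)|^2/D_u$. Then $\nu\le1/\eta$ and $\int_0^r\nu\le1$. With $\beta=51/50$,
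$$1-\int_0^r\nu=\int_0^r\frac{|E|^2}{rI}\cdot\frac{\eta|E|^2}{rI+\eta|E|^2}\ll\eta^{\beta-1}I_{r,\beta}I^{-\beta}.$$
A number in $[0,1]$ has its square below its fourth root. So Cauchy–Schwarz and Lemma 2.1(b),(c) give
$$\mathbb E\Big(1-\int_0^r\nu\Big)^2\ll\big((\eta e^L)^{\beta-1}\ell^{-\beta+o(1)}\big)^{1/4}\ll\ell^{-1/8}.\tag{2.5}$$

Next, $|B(u)|^2-b$ is a combination of the orthonormal terms $\xi(c)\overline{\xi(d)}(c/d)^{-iu}$, with $c,d$ rough, coprime and not both $1$. The coefficients are $O(b/\sqrt{cd})$. By the upper bound sieve, the sum of $1/c$ over rough $c>1$ in an interval $[C,eC]$ is $O(1/\log y)$. Therefore the sum of $1/(cd)$ over the pairs with $\log(c/d)\in[n,n+1]$ is $O(b/\log y)$.

If $h\in L^2(0,r)$ has Fourier transform $h^\vee$, then $\sum_n\max_{[n,n+1]}|h^\vee|^2\ll\int|h|^2$. It follows that
$$\mathbb E\Big|\int_0^rh\,(|B|^2-b)\Big|^2\ll\frac{b^3}{\log y}\int_0^r|h|^2.\tag{2.6}$$

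Let $\Psi_u$ and $D_{0,u}$ correspond to $D_u$ in Lemma 2.2, and put $\nu_0(u)=|E_0(u)|^2\Psi_u$. This is independent of $B$, and $\|\nu_0-\nu\|_2$ is negligible. By (2.1), (2.5) and (2.6),
$$\mathbf E\Big(\int_0^r\nu_0|B|^2-b\Big)^2\ll b^2\ell^{-1/8}+\frac{b^3}{\eta\log y}\ll b^2\ell^{-1/8}.$$
Finally,
$$\int_0^r\nu_0|B|^2\le\frac1{rI_0}\int_0^r|E_0B|^2+\frac1\eta\int_0^r|D_{0,u}\Psi_u-1|\,|B|^2du,$$
and the last term has negligible mean by Cauchy–Schwarz. Chebyshev's inequality gives (2.4). •

## 3. The weight $v$ and the regular heights

Let $\delta=\delta(\Lambda)\le\frac14$ be the constant chosen in the proof of Lemma 4.1. For $j\in\mathbb Z$ let $J_j=[(j-\frac12)\delta,(j+\frac12)\delta]$, and put
$$\alpha_j^+=\frac1{\mathfrak m(j\delta)}\int_{J_j}|\zeta(\tfrac12+iu)|^2du,\qquad
\alpha_j^-=\frac{\mathfrak m(j\delta)}{\max\big(1,\ \max_{0\le x\le\delta}\int_{J_j}|\zeta(\tfrac12+x+iu)|^2du\big)},$$
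$$v(t)=1+\sum_j\big((\alpha_j^+)^{1/2}+(\alpha_j^-)^{1/300}\big)\langle t-j\delta\rangle^{-2}.$$
By Proposition 2.3, the coefficients of this sum are bounded on average over $|j|\le N$. So $v$ is even, and
$$\int_{-N}^Nv\ll N\quad(N\ge1),\qquad v(t)\le2\langle t-u\rangle^2v(u).\tag{3.1}$$
In particular $P_x[v](t)\ll1$ when $x\ge\max(1,|t|)$.

Since $v\gg(\alpha_j^+)^{1/2}$ on $J_j$, every interval $J$ of length at least $1$ satisfies
$$\int_J\frac{|\zeta(\frac12+iu)|^2}{v(u)}\,du\ll\int_J\mathfrak m(u)v(u)\,du.\tag{3.2}$$

For a large height $T$, write $r_*=\min(1,\max(r,(\log T)^{-1/3}))$. We call $T$ *$K$-regular* if

- (R1) $P_x[v](T)\le K$ for $x\ge1$;
- (R2) $\int_{T-r}^{T+r}|\zeta(\frac12+iu)|^2du\le K\,\mathfrak m(T)\,r\,r_*^{1/10}$ for $0<r\le1$;
- (R3) $|\zeta(\frac12+x+iT)|^{-2}\le Kx_*^{-1/10}$ for $x\ge0$.

Condition (R1) implies $v(T)\ll K$ and $\int_{T-r}^{T+r}v\ll Kr$ for $r\ge1$.

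**Lemma 3.1.** *For each $\varepsilon>0$ there is $K$ such that, for large $X$, the heights in $[X,2X]$ which are not $K$-regular have measure at most $\varepsilon X$.*

*Proof.* Condition (R1) follows from (3.1) and the weak type inequality for the maximal function.

Put $r_1=(\log X)^{-1/3}$. For $r\ge r_1$, (R2) follows by summing Proposition 2.3(a) over dyadic $r$, since $\sum r^{1/4-1/20}\ll1$. For $r<r_1$, apply the weak type inequality in each interval of length $r_1$. Outside a proportion $O(1/K')$ of heights, all the smaller averages are at most $K'$ times the average over $[T-2r_1,T+2r_1]$.

We turn to (R3), which is trivial for $x\ge2$. Let $\mathcal M$ be the Dirichlet series of $\zeta^{-1/20}$ truncated at $Y=\exp\sqrt{\log X}$. By [19], Theorem 4.11, and the mean value theorem, for $r_1/2\le x\le3$ the mean square of $\zeta\mathcal M^{20}-1$ on the line $\frac12+x$ is
$$\ll(\log X)^4\big(Y^{-2x}+Y^{40}X^{-2x}\big).$$
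This is negligible. The mean square of $\mathcal M$ on that line is $O(x^{-1/400})$.

By subharmonicity, $|\zeta\mathcal M^{20}|\ge\frac12$ on the whole segment $r_1\le x\le2$ with probability $1-o(1)$. Subharmonicity on dyadic segments also shows that the maximum of $x^{1/200}|\mathcal M|^2$ over that segment has bounded mean. This proves (R3) for $x\ge r_1$.

For $x<r_1$ we use the factorization of [2]. With $s=\frac12+x+iT$,
$$\log\Big|\frac{s-1}s\zeta(s)\Big|=P_x[\log|\zeta|](T)-\sum_{\operatorname{Re}\rho>1/2}\log\Big|\frac{s-1+\bar\rho}{s-\rho}\Big|.$$
Write $d=\operatorname{Re}\rho-\frac12$ and $u=T-\operatorname{Im}\rho$. The term of $\rho$ is at most $6xd/(x^2+u^2)$ if $|u|\ge d$. Otherwise it is at most $\log(3d/|u|)$, whose integral over $|u|<d$ is $O(d)$.

Heath-Brown [12] proved that $\int_0^X|\zeta(\frac12+it)|^{2/k}dt\ll X(\log X)^{1/k^2}$ for each integer $k\ge1$. By concavity, $\int_0^X\log^+|\zeta|=o(X\ell)$. Littlewood's lemma ([19], §9.9) gives
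$$2\pi\sum_{0<\operatorname{Im}\rho\le X,\ d>0}d=\int_0^X\log|\zeta(\tfrac12+it)|\,dt+O(\log X).$$
So the measure $\log^-|\zeta|\,dt+\sum_{d>0}d\,\delta_{\operatorname{Im}\rho}$ has mass $o(X\ell)$ on $[-X,X]$. The weak type and Markov inequalities show that, with probability $1-o(1)$, $\log|\zeta(s)|\ge-\ell/60$ for all $0\le x\le r_1$. This completes (R3). •

Let $\Theta$ be the outer function in $\operatorname{Re}s>\frac12$ with $|\Theta|^2=1/v$ on the critical line. By Jensen's inequality,
$$P_x[v](t)^{-1}\le|\Theta(\tfrac12+x+it)|^2\le1.\tag{3.3}$$

Fix a Schwartz function $\kappa$ whose Fourier transform is supported in $[-\tau,\tau]$ and equals $1$ on $[-\tau/2,\tau/2]$. For $\Phi$ holomorphic and bounded by $1$ in the half-plane, put $\tilde\Phi(s)=\int\Phi(s+iu)\kappa(u)\,du$. On the line, $\tilde\Phi$ has spectrum in $[-\tau,0]$ and $\Phi-\tilde\Phi$ has spectrum in $(-\infty,-\tau/2]$. Hence $\Lambda^s\tilde\Phi(s)$ is entire of type at most $\tau$, and
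$$(\Phi-\tilde\Phi)(\tfrac12+x+it)\ll\Lambda^{-x/2}\qquad(x>0).\tag{3.4}$$
By (3.1), $|\tilde\Theta|^2\ll1/v$ on the critical line. So $\tilde\Theta$ plays the part of a Beurling–Malliavin multiplier.

## 4. The distance from $Z_{w,0}$ to $HP_\Lambda$

For $F\in\mathcal H'$ put $\mathcal P_F=P_1[|F|^2]$. By (1.1), applied to $F$ and $F^\sharp$,
$$|G(\tfrac12+x+it)|^2\ll\mathcal P_F(t)\qquad(1\le|x|\le3).\tag{4.1}$$
Away from the poles of $G$ one gains the factor $\mathfrak m$.

**Lemma 4.1.** *Let $F\in\mathcal H'$ and let $|t|$ be large. If $G$ has no pole with $|\operatorname{Im}s-t|\le\sqrt{|t|}$, then*
$$|G(\tfrac12+x+it)|^2\ll\frac{v(t)^{300}}{\mathfrak m(t)}\,\mathcal P_F(t)\qquad(|x|\le2).$$

*Proof.* Normalize $\mathcal P_F(t)=1$, so that $\mathcal P_F(u)\ll\langle u-t\rangle^2$. Put $\Delta=\sqrt{|t|}$.

By [19], Theorem 9.7, each unit interval within $\Delta$ of $t$ contains an ordinate $u$ such that $|1/\zeta|\le|t|^{O(1)}$ on the half-line $\operatorname{Re}s\ge\frac12$, $\operatorname{Im}s=u$. Call such an ordinate *good*. By (1.1),
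$$G(\tfrac12+x+iu)\ll|t|^{O(1)}\Lambda^{|x|}(|x|+1/|x|)^{1/2}$$
for all real $x\neq0$. In the contour integrals below, the rapid decay of $\phi$ therefore makes the horizontal parts $O(1/|t|)$.

Integrate $G(s)\phi(z-s)/(s-z)$ around the rectangle bounded by $|x|=3$ and by good ordinates near $t\pm\Delta$. With (4.1) we obtain
$$G(z)\ll\langle\operatorname{Im}z-t\rangle\qquad\big(|\operatorname{Re}z-\tfrac12|\le2,\ |\operatorname{Im}z-t|\le\Delta/2\big).\tag{4.2}$$

Choose good ordinates $t_\pm$ in $[t-\Delta/2,t+\Delta/2]$, within $1$ of its ends. For $|\operatorname{Re}z-\frac12|\le2$ and $|\operatorname{Im}z-t|\le\Delta/4$, and with $s=\frac12+iu$,
$$G(z)=\int_{t_-}^{t_+}G(s)\,\phi(z-s)\frac{\sinh2\tau(z-s)}{\pi(z-s)}\,du+O(1/|t|).$$
To see this, split the hyperbolic sine, and move the path to the right for $e^{2\tau(z-s)}$ and to the left for the other exponential.

Let $\mathcal S$ be the maximum of $|G(\frac12+iu)|\langle u-t\rangle^{-301}$ on $[t_-,t_+]$, attained at $u_0$. The last formula gives
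$$|G(z)|\le C_\Lambda\langle\operatorname{Im}z-t\rangle^{301}(\mathcal S+1/|t|).\tag{4.3}$$
If $\mathcal S\le1/|t|$ we are done. Otherwise (4.2) forces $|u_0-t|\le\Delta/5$.

Put $z_0=\frac12+iu_0$. By (4.3) and Cauchy's estimate, there is $\delta>0$, depending only on $\Lambda$, such that $|G|\ge\frac12|G(z_0)|$ within distance $2\delta$ of $z_0$. This is our choice of $\delta$.

Let $u_0\in J_j$. For $0\le x\le\delta$, (1.1) gives
$$|G(z_0)|^2\int_{J_j}|\zeta(\tfrac12+x+iu)|^2du\le4\int_{J_j}|F(\tfrac12+x+iu)|^2du\ll\langle u_0-t\rangle^2.$$
Together with (4.2), this yields $|G(z_0)|^2\ll\langle u_0-t\rangle^2\alpha_j^-/\mathfrak m(t)$. Since $\alpha_j^-\ll v(t)^{300}\langle u_0-t\rangle^{600}$, we get $\mathcal S^2\ll v(t)^{300}/\mathfrak m(t)$. Now apply (4.3). •

We now argue as in Szegő's theorem. Let $w=\frac12+x+it$ be large, with $x\ge2$ and $P_x[v](t)\le K$. Let $\omega_w$ be harmonic measure at $w$ for the half-plane $\operatorname{Re}s>\frac32$. There $\Lambda^{-s}G(s)/s$ is in the Hardy class, so
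$$\log|\Lambda^{-x}G(w)|^2\le\int\log|G(\tfrac32+iu)|^2d\omega_w(u).\tag{4.4}$$

Let $\mathcal E$ be a set with $\omega_w(\mathcal E)\ll1/\log|w|$. Define
$$q(u)=\mathfrak m(|w|)\ \text{ on }\mathcal E,\qquad q(u)=v(u)^{300}\max\Big(1,\frac{\mathfrak m(|w|)}{\mathfrak m(u)}\Big)\ \text{ elsewhere}.$$
We have $\int\log v\,d\omega_w\ll_K1$ by concavity, and $\int\log^+(|w|/\langle u\rangle)\,d\omega_w\ll1$. Thus
$$q\ge1,\qquad\int\log q\,d\omega_w\ll_K1.\tag{4.5}$$
By (4.1) and Lemma 4.1,
$$|G(\tfrac32+iu)|^2\ll q(u)\,\mathcal P_F(u)/\mathfrak m(|w|)\tag{4.6}$$
whenever $u\in\mathcal E$, or $G$ has no pole with ordinate within $\sqrt{|u|}$ of $u$.

Take $\mathcal E=\{|u|>|w|\log|w|\}$ and insert (4.6) in (4.4). Concavity and the identity $\int\mathcal P_F\,d\omega_w=P_x[|F|^2](t)$ give:

**Proposition 4.2.** *Let $w$ be as above and $F\in\mathcal H'$. If $G$ has no pole with $|\operatorname{Im}s|\le2|w|\log|w|$, then*
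$$|G(w)|^2\ll_K\Lambda^{2x}P_x[|F|^2](t)/\mathfrak m(|w|).$$

*Proof of Theorem 1.* The distance equals $|\zeta^*(w)|\sup|G(w)|$, the supremum being over the unit ball of $\mathcal W$. By symmetry let $x,t\ge0$. By Lemma 3.1 we may assume that $x\ge t$ or that $t$ is $K$-regular.

For $F\in\mathcal W$ the function $G$ is entire. The upper bound follows from Proposition 4.2 if $x\ge2$, and from Lemma 4.1 if $x\le2$.

For the lower bound, let $x_0=x_0(K)$ be large. If $x\ge x_0$, put
$$\Phi(s)=\frac{x\,\Theta(s)}{s-1+\bar w},\qquad g(s)=\Lambda^{s-1/2}\tilde\Phi(s).$$
If $x<x_0$, put $g(s)=\phi(s-w)$. In both cases (3.1), (3.3) and (3.4) give $g(0),g(1)\ll1$ and
$$|g(w)|\gg_K\Lambda^x,\qquad|g(\tfrac12+iu)|^2\ll_K\frac{(1+x)^2}{((1+x)^2+(u-t)^2)\,v(u)}.$$
By (3.2) and (3.1),
$$\|\zeta g\|^2\ll_K(1+x)P_{1+x}[\mathfrak mv](t)\ll_K(1+x)\,\mathfrak m(|w|).$$
Lemma 1.1 corrects $\zeta g$ into an element of $\mathcal W$. The correction changes the norm by $O(1)$ and $g(w)$ by $O(\Lambda^{x/2}/|w|)$. •

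## 5. The projections $S_T$ and $S_\Sigma$

*Proof of Theorem 2(b) and (c).* Let $T$ be large and $K$-regular. Constants may now depend on $K$. Let $\Gamma$ be the boundary of the square $|\operatorname{Re}s-\frac12|\le T$, $|\operatorname{Im}s|\le T$. By (R3) it contains no non-trivial zero.

For $s$ on the right half of $\Gamma$, write $x=\operatorname{Re}s-\frac12$. By (R1), (3.3) and (3.4), there is $x_0(K)$ such that $|\tilde\Theta(s)|\gg1$ when $x>x_0$. Define
$$\phi_s(z)=\phi(z-s)\quad(x\le x_0),\qquad\phi_s(z)=\Lambda^{z-s}\,\tilde\Theta(z)/\tilde\Theta(s)\quad(x>x_0).$$
On the left half put $\phi_s(z)=\phi_{1-s}(1-z)$. Each $\phi_s$ has type at most $\tau$, and $\phi_s(s)=1$.

For $F\in\mathcal H$ put
$$h(z)=\frac1{2\pi i}\oint_\Gamma G(s)\frac{\phi_s(z)}{z-s}\,ds,\qquad g(z)=\frac1{2\pi i}\oint_\Gamma G(s)\Big(\mathcal K(z,s)-\frac{\phi_s(z)}{z-s}\Big)ds.$$
The function $g$ satisfies the hypotheses of Lemma 1.1, with $g(0)=-h(0)$ and $g(1)=-h(1)$. By the residue theorem, on the critical line,
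$$\Pi_TF=\mathbf 1_{|t|<T}F+\zeta h+\zeta g.\tag{5.1}$$

Let $\varrho_T(t)=\min(\langle t\rangle/T,\,T/\langle t\rangle)^{1/2}$. We claim that
$$\int|\zeta h|^2\varrho_T^{-1}dt\ll\mathfrak m(T)\|F\|^2,\qquad|h(0)|+|h(1)|\ll T^{-1/2}\|F\|.\tag{5.2}$$

By symmetry it suffices to treat the upper right quarter $\Gamma_1$ of $\Gamma$. Put $a(s)=|\Lambda^{-s}F(s)|$. The Fejér–Riesz inequality on the horizontal side, and the definition of $\mathbb H^2$ on the vertical side, give $\int_{\Gamma_1}a^2|ds|\ll\|F\|^2$. With (R3) and Cauchy–Schwarz, this proves the bound for $h(0)$ and $h(1)$.

On the critical line $|\tilde\Theta|^2\ll1/v$ and $v(t)\ll\langle t-T\rangle^2$. So the contribution of $\Gamma_1$ to $h(\frac12+it)$ is
$$\ll v(t)^{-1/2}\int_{\Gamma_1}\frac{a(s)\,x_*^{-1/20}}{x+|t-T|}\,|ds|.\tag{5.3}$$
Let $d\mu=|\zeta|^2dt/(v\varrho_T)$. For all $r>0$,
$$\mu([T-r,T+r])\ll\mathfrak m(T)\,r\,r_*^{1/10}(1+r/T)^{2/3}.$$
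For $r\le1$ this is (R2). For $1\le r\le T/2$ it follows from (3.2) and (R1). For $r\ge T/2$ it follows from (3.1) and (3.2), applied on dyadic ranges of $|t|$.

Let $a_i$ be the $L^2$ norm of $a$ on the part of $\Gamma_1$ where $2^{i-1}<x\le2^i$, $i\in\mathbb Z$. This part has length $O(2^i)$ and is empty unless $2^i\le2T$. On the set $2^{j-1}<|t-T|\le2^j$, the integral in (5.3) has $L^2(\mu)$ norm
$$\ll\mathfrak m(T)^{1/2}\sum_ia_i\,2^{-|i-j|(1/2-1/20-1/3)}.$$
Young's convolution inequality proves (5.2).

By (5.1), (5.2) and Lemma 1.1, $\operatorname{dist}(\Pi_TF,\mathcal W)\ll\mathfrak m(T)^{1/2}\|F\|$. With Lemma 3.1, this is (b).

Now let $f\in HP_\Lambda$. Pair (5.1) with $f$ and take the supremum over $\|F\|\le1$:
$$\|S_Tf-f\|\ll\|\mathbf 1_{|t|>T}\hat f\|+\Big(\mathfrak m(T)\int|\hat f|^2\varrho_T\,dt\Big)^{1/2}+T^{-1/2}\|f\|.$$
The first and last terms tend to $0$. Since $\int_1^\infty\varrho_T(t)\,dT/T\ll1$, the heights $T\le X$ at which the middle term exceeds a given positive number have logarithmic measure $O(\mathfrak m(X))=o(\log X)$. The irregular heights have arbitrarily small upper logarithmic density when $K$ is large. This proves (c). •

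For the lower bounds, let $w=\frac12+x$ be real and large, and put $e_x(F)=\sqrt{2x}\,\Lambda^{-x}F(w)$. This functional is the pairing with the unit vector
$$f_x(t)=\sqrt{2x}\,\Lambda^{-x}t^{x-1/2}\mathbf 1_{t<\Lambda}.$$
As $x\to\infty$, $f_x$ tends weakly to $0$, and
$$\|\mathbf 1_{t>\Lambda}\mathcal Gf_x\|\ll\|\mathcal If_x\|_{L^1}\to0.$$
The perpendicular complement of $H_\Lambda$ is the closed sum $L^2(\Lambda,\infty)+\mathcal GL^2(\Lambda,\infty)$ (see [5]). So the distance from $f_x$ to $H_\Lambda$ tends to $0$. Projecting and normalizing, we obtain $F_x\in\mathcal H$, continuous in $x$ and tending weakly to $0$, with
$$e_x(F_x)=1,\qquad\|F_x\|\le2.$$

*Proof of Theorem 2(a).* Let $N=\|S_T\|\ge1$ and $\theta=N^2/\mathfrak m(T)$. We may suppose $\theta\le1$. Take $w=\frac12+T$, and write
$$F_T=F'+F'',\qquad F'=R_TF_T.$$
Let $G,G',G''$ be the quotients of $F_T,F',F''$ by $\zeta$. Then $G'$ has no pole with $|\operatorname{Im}s|\ge T$, and $G''$ has none with $|\operatorname{Im}s|<T$.

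Define $q$ as in Section 4, with $\mathcal E=\{u:||u|-T|\le2\sqrt T\}$, and put
$$p(u)=TN^{-2}(\mathcal P_{F'}+\mathcal P_{F''})(u)+T|G(\tfrac32+iu)|^2.$$
The density of $\omega_w$ is $O(1/T)$, so $\int p\,d\omega_w\ll1$. By (4.6), on the line $\operatorname{Re}s=\frac32$,
$$T|G'|^2\ll\theta qp\quad(|u|>T),\qquad T|G''|^2\ll\theta qp\quad(|u|\le T).$$
Since $G'+G''=G$, both left sides are $O(qp)$ on the whole line.

Each of the two ranges of $u$ has $\omega_w$-measure at least $\frac13$. Thus (4.4), (4.5) and concavity give
$$|e_T(F')|^2+|e_T(F'')|^2\ll\theta^{1/3}.$$
But $e_T(F')+e_T(F'')=1$. Hence $\theta\gg1$. •

*Proof of Theorem 3.* Let $R=R_\Sigma$ and $N=\|R\|\ge1$. Let $x\ge\sqrt T$ and $w=\frac12+x$.

Suppose first that $F\in\mathcal H$ vanishes at $w$. Then $F^\flat=F\cdot(s-1+w)/(s-w)$ belongs to $\mathcal H$ and has the same norm. Consider
$$Q=(s-1+w)RF-(s-w)RF^\flat=(s-w)(F^\flat-RF^\flat)-(s-1+w)(F-RF).$$
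The first expression shows that $Q/\zeta$ has no pole outside $\Sigma$. The second shows that it has none in $\Sigma$. So $Q/\zeta$ is entire.

Moreover $Q\in\mathcal H'$, $Q(w)=2x\,RF(w)$, and $P_x[|Q|^2](0)\ll xN^2\|F\|^2$. Proposition 4.2 gives
$$|e_x(RF)|\ll N\|F\|\,\mathfrak m(T)^{-1/2}\qquad\text{whenever }e_x(F)=0.$$

Put $\psi(x)=e_x(RF_x)$, and apply this to $F=RF_x-\psi(x)F_x$. Its norm is $O(N)$, and $RF=(1-\psi(x))RF_x$. Therefore
$$|\psi(x)(1-\psi(x))|\ll N^2\,\mathfrak m(T)^{-1/2}\qquad(x\ge\sqrt T).\tag{5.4}$$

The function $(F_x-RF_x)/\zeta$ has no pole with $|\operatorname{Im}s|<T$. At $x=\sqrt T$, Proposition 4.2 thus gives
$$|1-\psi(\sqrt T)|\ll N\,\mathfrak m(T)^{-1/2}.$$
So either $N\gg\mathfrak m(T)^{1/2}$, and we are done, or $|\psi(\sqrt T)|>\frac12$.

The function $\psi$ is continuous. It tends to $0$ at infinity, because $R$ has finite rank and $F_x\to0$ weakly. In the second case there is therefore $x\ge\sqrt T$ with $|\psi(x)|=\frac12$, and (5.4) gives $N^2\gg\mathfrak m(T)^{1/2}$.

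The last assertion of the theorem follows from the uniform boundedness principle. •

## 6. Conclusion

The vectors which [5] places in $HP_\Lambda$ furnish an expansion of every element of that space, valid along almost all heights in the logarithmic sense. The heights must depend on the element, since the partial sum operators tend to infinity in norm, at the typical rate $(\log T)^{1/2}(\log\log T)^{-1/4}$. In particular, no equivalent Hilbert norm on $HP_\Lambda$ makes the vectors of distinct zeros perpendicular, whether or not the Riemann Hypothesis holds.

Two points remain open. We do not know whether the exponent $\frac14$ in Theorem 3 can be raised to the value $\frac12$ that holds for the ordering by height. We have also not treated groupings that separate the vectors belonging to one multiple zero.

## Bibliographical references

[1] Arguin L.-P., Hamdan J., *The Fyodorov–Hiary–Keating conjecture on mesoscopic intervals*, arXiv:2405.06474.

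[2] Balazard M., Saias E., Yor M., *Notes sur la fonction ζ de Riemann, 2*, Adv. Math. **143** (1999), 284–287.

[3] Baranov A., Belov Yu., Borichev A., *Hereditary completeness for systems of exponentials and reproducing kernels*, Adv. Math. **235** (2013), 525–554.

[4] Bazzi L., *Polylogarithmic independence can fool DNF formulas*, SIAM J. Comput. **38** (2009), 2220–2272.

[5] Burnol J.-F., *Sur certains espaces de Hilbert de fonctions entières, liés à la transformation de Fourier et aux fonctions L de Dirichlet et de Riemann*, C. R. Acad. Sci. Paris **333** (2001), série I, 201–206; arXiv:math/0105120.

[6] ——, *On Fourier and Zeta(s)*, Forum Math. **16** (2004), 789–840.

[7] ——, *Two complete and minimal systems associated with the zeros of the Riemann zeta function*, J. Théor. Nombres Bordeaux **16** (2004), 65–94.

[8] ——, *On the system of the functions ζ(s)/(s−ρ)^k*, arXiv:1106.4751.

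[9] Duplantier B., Rhodes R., Sheffield S., Vargas V., *Renormalization of critical Gaussian multiplicative chaos and KPZ relation*, Comm. Math. Phys. **330** (2014), 283–330.

[10] Ehrhard A., *Symétrisation dans l'espace de Gauss*, Math. Scand. **53** (1983), 281–301.

[11] Harper A. J., *On the partition function of the Riemann zeta function, and the Fyodorov–Hiary–Keating conjecture*, arXiv:1906.05783.

[12] Heath-Brown D. R., *Fractional moments of the Riemann zeta-function*, J. London Math. Soc. (2) **24** (1981), 65–78.

[13] Hu Y., Shi Z., *Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees*, Ann. Probab. **37** (2009), 742–789.

[14] Kahane J.-P., *Sur le chaos multiplicatif*, Ann. Sci. Math. Québec **9** (1985), 105–150.

[15] Montgomery H. L., Vaughan R. C., *Hilbert's inequality*, J. London Math. Soc. (2) **8** (1974), 73–82.

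[16] Paouris G., Valettas P., *A Gaussian small deviation inequality for convex functions*, Ann. Probab. **46** (2018), 1441–1454.

[17] Razborov A., *A simple proof of Bazzi's theorem*, ACM Trans. Comput. Theory **1** (2009), article 3.

[18] Saksman E., Webb C., *The Riemann zeta function and Gaussian multiplicative chaos: statistics on the critical line*, Ann. Probab. **48** (2020), 2680–2754.

[19] Titchmarsh E. C., *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford, 1986.

[20] Weissler F. B., *Logarithmic Sobolev inequalities and hypercontractive estimates on the circle*, J. Funct. Anal. **37** (1980), 218–234.
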